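\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\M}{{\rm M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}

\title{\bfseries A Short Proof of Uniform Welfare Guarantees\\ Under Identical Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents who share one subadditive valuation. Barman and Sundaram showed that, with demand queries, one can efficiently compute an allocation whose $p$-mean welfare is within a factor of $40$ of optimal for every $p \le 1$ at once.

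We give a short proof of this theorem. Its main step is a counting argument, which exhibits one explicit vector that upper bounds every allocation in every $p$-mean. The proof treats all exponents together and needs no induction or numerical estimates. It also lowers the factor from $40$ to $8$.
\end{abstract}

\section{Introduction}

Fair division offers several competing measures of the quality of an allocation. The generalized means place three of the best known on one scale: the $p$-mean of the agents' values is the average social welfare at $p=1$, the Nash social welfare at $p=0$, and the egalitarian welfare at $p=-\infty$. Barman and Sundaram~\cite{BS} proved that, under an identical subadditive valuation, a single efficiently computable allocation is a $40$-approximation for all $p\in(-\infty,1]$.

Their algorithm gives away valuable goods as singletons and then cuts up an allocation of the remaining goods that has high social welfare. The difficulty lies in the analysis, because the optimal average welfare can rise or fall each time an agent and a good are removed. For $p<0.4$, they prove an exchange lemma about $p$-optimal allocations, which rests on a numerical inequality, and then induct over the singletons. Both steps are carried out separately for negative, zero, and positive $p$. A different argument covers $p\in[0.4,1]$.

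\medskip\noindent
{\bf Our Results:} We keep the two-phase design of~\cite{BS} and replace all of the analysis just described by one upper bound (Lemma~\ref{lem:bound}). Remove $\ell$ agents and the $\ell$ most valuable goods $g_1,\dots,g_\ell$, and let $\mu_\ell$ be the optimal average social welfare of what remains. Then, for every $p\le1$, no allocation of the original instance has a larger $p$-mean than the vector
\[
\big(\mu_\ell+v(g_1),\ \dots,\ \mu_\ell+v(g_\ell),\ \mu_\ell,\ \dots,\ \mu_\ell\big).
\]
Since this holds for \emph{every} $\ell$, we may use the smallest $\mu_\ell$ that the algorithm encounters. The rises and falls then become irrelevant, and the computed allocation matches the vector, coordinate by coordinate, up to a constant.

Consequently, any $\alpha$-approximation for social welfare yields a $(3\alpha+1)$-approximation for all $p$-means at once (Theorem~\ref{thm:main}). As in~\cite{BS}, the one outside ingredient is Feige's algorithm for social welfare~\cite{Feige}. The ratio is $7$ if that algorithm is treated as a $2$-approximation, as it is in~\cite{BS}. Accounting explicitly for its randomness gives $7+\varepsilon$ for any fixed $\varepsilon>0$, and in particular $8$.

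The proof does not depend on the two appendices. Appendix~\ref{app:original} shows that the same argument gives the factor $40$ for the unmodified algorithm of~\cite{BS}. Appendix~\ref{app:feige} recalls a short proof of Feige's guarantee.

\medskip\noindent
{\bf Related Work:} The closest work is~\cite{BS}, and we know of no other proof of its theorem. For nonidentical subadditive valuations, value queries give an $O(n)$-approximation for each given $p$~\cite{BBKS,CGM}, and demand queries give a large constant factor for Nash social welfare~\cite{DLRV}. These results do not imply a constant guarantee that is uniform in $p$. The analyses in~\cite{BBKS,CGM} also compare against a benchmark of the form ``one good plus a baseline,'' at a loss of order $n$.

The tools that accompany Lemma~\ref{lem:bound} are not new. Setting aside large goods and rebalancing a high-welfare allocation, at the cost of a factor of $3$, goes back to the work of Krause et al.~\cite{KRGG} on egalitarian welfare under an identical submodular valuation. Versions of Lemma~\ref{lem:bags} for subadditive valuations appear in~\cite{BS,DLRV,Feige26}, and the averaging step inside Lemma~\ref{lem:bound} is used in~\cite{BS,Feige26}. Proposition~\ref{prop:major} is a classical fact about weak majorization~\cite{MOA}. Goel and Meyerson~\cite{GM} developed it into a method for approximating many concave objectives simultaneously. Our contribution is the upper bound of Lemma~\ref{lem:bound}, together with the choice of $\ell$.

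\section{Notation and Preliminaries}\label{sec:prelim}

An instance $\I=\langle[m],[n],v\rangle$ consists of $m$ goods, $n$ agents, and a valuation $v:2^{[m]}\to\mathbb{R}_+$. The valuation is monotone, has $v(\emptyset)=0$, and is subadditive: $v(S\cup T)\le v(S)+v(T)$. An \emph{allocation} $\A=(A_1,\dots,A_n)$ partitions the goods into $n$ possibly empty \emph{bundles}. A \emph{value query} returns $v(S)$. A \emph{demand query} takes prices $(c_g)_g$ and returns a set maximizing $v(S)-\sum_{g\in S}c_g$. As usual, demand oracle access includes value queries.

For a positive vector $x\in\mathbb{R}^n$, let $\M_p(x)\coloneqq\big(\frac1n\sum_i x_i^p\big)^{1/p}$. The limiting cases are the geometric mean $\M_0$ and the minimum $\M_{-\infty}$. Each $\M_p$ extends continuously to nonnegative vectors, is nondecreasing in each coordinate, and satisfies $\M_p(cx)=c\,\M_p(x)$ for $c\ge0$. The \emph{$p$-mean welfare} of $\A$ is $\M_p(\A)\coloneqq\M_p(v(A_1),\dots,v(A_n))$.

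By adding dummy goods that change no values, we may assume $m\ge n$. Order the goods so that $v(g_1)\ge\dots\ge v(g_m)$. For $0\le t<n$, let $\I^t$ be the instance with goods $G_t\coloneqq\{g_{t+1},\dots,g_m\}$ and $n-t$ agents, and let $\mu_t$ be its optimal average social welfare. Demand queries for $\I^t$ are answered by giving the removed goods prohibitive prices.

An \emph{$\alpha$-approximate welfare routine} takes $\I^t$ and returns an allocation of $\I^t$ whose average value $F_t$ is at least $\mu_t/\alpha$. We obtain one from the following result.

\begin{fact}[Feige~\cite{Feige}]\label{fact:feige}
For subadditive valuations with demand oracle access, one can compute in polynomial time an upper bound $L$ on the optimal average social welfare (the value of the configuration LP, per agent), and sample in expected polynomial time an allocation whose expected average social welfare is at least $L/2$.
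\end{fact}

Fix $\alpha>2$ and sample until the average welfare is at least $L/\alpha$. No sample exceeds $L$, so each trial succeeds with probability at least $\frac12-\frac1\alpha$. This gives an $\alpha$-approximate routine that is always correct and runs in expected polynomial time. Both here and in~\cite{BS}, Feige's algorithm is the only source of randomness.

\section{Maximizing $p$-Mean Welfare}

Algorithm~\ref{alg} has the two phases of~\cite{BS}, but uses one threshold for both: a third of the current welfare estimate.

\begin{algorithm}[ht]
\caption{\textsc{PeelAndFill}}\label{alg}
\textbf{Input:} An instance $\I$ and an $\alpha$-approximate welfare routine\\
\textbf{Output:} An allocation $\A=(A_1,\dots,A_n)$
\begin{algorithmic}[1]
\STATE Run the routine on $\I^0,\dots,\I^{n-1}$ to get allocations with average values $F_0,\dots,F_{n-1}$. Set $k\leftarrow0$
\WHILE{$k<n-1$ and $v(g_{k+1})\ge F_k/3$}
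\STATE Set $A_{k+1}\leftarrow\{g_{k+1}\}$ and $k\leftarrow k+1$
\ENDWHILE
\STATE If $k=n-1$, set $A_n\leftarrow G_k$. Otherwise, apply bag filling (Lemma~\ref{lem:bags}) with $\tau=F_k/3$ to the routine's allocation of $\I^k$, and call the resulting bundles $A_{k+1},\dots,A_n$
\RETURN $\A$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main Result]\label{thm:main}
Let $\I$ be an instance with an identical subadditive valuation. Using $n$ calls to an $\alpha$-approximate welfare routine and polynomially many further steps and value queries, Algorithm~\ref{alg} returns an allocation $\A$ such that
\[
\M_p(\A)\ \ge\ \frac{1}{3\alpha+1}\,\M_p(\B)\qquad\text{for every allocation $\B$ and every }p\in[-\infty,1].
\]
In particular, given demand oracle access, Feige's routine with $\alpha=7/3$ yields a single allocation that is an $8$-approximation, and hence a $40$-approximation, for all these $p$.
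\end{theorem}

The exponent enters the analysis only through the following standard observation.

\begin{proposition}\label{prop:major}
Let $x,y\in\mathbb{R}_+^n$ with $y_1\ge\dots\ge y_n$, and suppose that
\begin{equation}\label{eq:tails}
\sum_{i>j}x_i\ \le\ \sum_{i>j}y_i\qquad\text{for all }0\le j<n.
\end{equation}
Then $\M_p(x)\le\M_p(y)$ for all $p\in[-\infty,1]$.
\end{proposition}

\begin{proof}
Adding $\varepsilon>0$ to all entries preserves the hypotheses. By continuity, we may therefore assume that the entries are positive and that $p$ is finite. Let $\varphi$ be an antiderivative of $z\mapsto z^{p-1}$. It is strictly increasing and concave, and $\varphi(\M_p(x))=\frac1n\sum_i\varphi(x_i)$. Put $w_0=0$ and $w_i=\varphi'(y_i)$, so that $w_0\le w_1\le\dots\le w_n$. Concavity and~\eqref{eq:tails} give
\[
\sum_{i=1}^n\big(\varphi(x_i)-\varphi(y_i)\big)\ \le\ \sum_{i=1}^n w_i(x_i-y_i)\ =\ \sum_{j=0}^{n-1}(w_{j+1}-w_j)\sum_{i>j}(x_i-y_i)\ \le\ 0.\qedhere
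\]
\end{proof}

\section{Guarantee for Bag Filling}

When all goods are small, a high average value can be converted into a high minimum value.

\begin{lemma}\label{lem:bags}
Let $S_1,\dots,S_r$ be a partition of a set $G$ with average value $3\tau>0$, and suppose that $v(g)<\tau$ for all $g\in G$. Then, in polynomial time and using value queries, $G$ can be partitioned into $r$ bundles that each have value at least $\tau$.
\end{lemma}

\begin{proof}
Treat each $S_i$ separately. Move its goods one at a time into a bag. Whenever the bag's value is at least $\tau$, close it and start an empty one. By subadditivity, a closed bag is worth less than $2\tau$. Each $S_i$ also leaves one unclosed bag, worth less than $\tau$. If $q$ bags are closed in total, subadditivity gives
\[
3\tau r=\sum_{i=1}^r v(S_i)\le 2\tau q+\tau r,
\]
so $q\ge r$. Keep $r$ closed bags and add all other goods to one of them.
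\end{proof}

\section{Structural Lemma}

The next lemma makes no reference to the algorithm, and it applies to every allocation, optimal or not.

\begin{lemma}\label{lem:bound}
Fix any $0\le\ell<n$. Let $y_i\coloneqq\mu_\ell+v(g_i)$ for $i\le\ell$, and $y_i\coloneqq\mu_\ell$ for $\ell<i\le n$. Then $\M_p(\B)\le\M_p(y)$ for every allocation $\B$ of $\I$ and every $p\in[-\infty,1]$.
\end{lemma}

\begin{proof}
Let $x_1\ge\dots\ge x_n$ be the values of the bundles of $\B$. Since $y$ is nonincreasing, Proposition~\ref{prop:major} reduces the claim to~\eqref{eq:tails}.

First let $j\le\ell$. The goods $g_1,\dots,g_j$ lie in at most $j$ bundles, so we can pick $n-j$ bundles that avoid them. These have total value at least $\sum_{i>j}x_i$. Delete $g_{j+1},\dots,g_\ell$ from the picked bundles. By subadditivity, the total drops by at most $v(g_{j+1})+\dots+v(g_\ell)$.

What remains is a family of $n-j\ge n-\ell$ disjoint subsets of $G_\ell$. The $n-\ell$ most valuable of them extend to an allocation of $\I^\ell$, so their average value is at most $\mu_\ell$. The average over the whole family is no larger. Hence
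\[
\sum_{i>j}x_i\ \le\ (n-j)\,\mu_\ell+\sum_{i=j+1}^{\ell}v(g_i)\ =\ \sum_{i>j}y_i.
\]

Now let $j>\ell$. The average of $x_{j+1},\dots,x_n$ is at most that of $x_{\ell+1},\dots,x_n$, which is at most $\mu_\ell$ by the case $j=\ell$. This is~\eqref{eq:tails} for $j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The bound on the running time is immediate. Let $k$ be the number of singletons assigned in the while-loop. If $k<n-1$, every good in $G_k$ has value at most $v(g_{k+1})<F_k/3$, so Lemma~\ref{lem:bags} applies. If $k=n-1$, then $v(A_n)=v(G_k)=F_k$. In both cases,
\[
v(A_i)\ge\frac{F_{i-1}}{3}\ge\frac{\mu_{i-1}}{3\alpha}\quad\text{for }i\le k,
\qquad\qquad
v(A_i)\ge\frac{F_k}{3}\ge\frac{\mu_k}{3\alpha}\quad\text{for }i>k.
\]
Choose $\ell\in\{0,\dots,k\}$ to minimize $\mu_\ell$. Then $\mu_\ell\le3\alpha\,v(A_i)$ for every agent $i$. Also, $v(g_i)=v(A_i)$ for $i\le\ell$. So the vector $y$ of Lemma~\ref{lem:bound} satisfies $y_i\le(3\alpha+1)\,v(A_i)$ for all $i$. Therefore, for every allocation $\B$ and every $p\in[-\infty,1]$,
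\[
\M_p(\B)\ \le\ \M_p(y)\ \le\ (3\alpha+1)\,\M_p(\A).
\]
This proves the theorem.\qed

\section{Conclusion and Future Work}

The uniform guarantee comes down to the fact that $j$ goods can lie in at most $j$ bundles. The argument proves slightly more than was stated. By~\eqref{eq:tails}, for every $s$, the total value of the $s$ poorest agents in $\A$ is within a factor of $3\alpha+1$ of the largest possible. Taking $\alpha=1$ shows that a uniform $4$-approximation always exists. We have not tried to optimize these constants, and it would be interesting to determine the best ones.

\appendix

\section{The Factor $40$ for the Original Algorithm}\label{app:original}

The theorem in~\cite{BS} is stated for a particular algorithm, with $\alpha=2$. We check that our argument covers it as well.

That algorithm assigns $g_t$ as a singleton as long as $v(g_t)\ge F_{t-1}/3.53$. Suppose it assigns $k<n$ singletons, and put $r=n-k$ and $F=F_k$. It then takes the routine's bundles for $\I^k$, which we call \emph{sources}, in nonincreasing order of value, and moves their goods one at a time into bags. A bag is closed just before its value would reach $F/3$. Once the value of the current source falls below $F/3$, filling continues from the next source. When $r-1$ bags are closed, the last agent receives all other goods.

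Each of these $r$ bundles is worth at least $F/20$. This is clear for $r=1$, so let $r\ge2$. Suppose that all sources were worth less than $F/3$ before $r-1$ bags had been closed. At most $r-2$ changes of bag and $r-1$ changes of source would cut the moved goods into at most $2r-2$ pieces, each worth less than $F/3$. Counting also the $r$ remainders of the sources, subadditivity would give $rF<(3r-2)F/3$, which is false. So $r-1$ bags are closed, each worth at least $F/3-F/3.53>F/20$. Closing a bag moves no good, so the last agent receives a source still worth at least $F/3$.

Thus $v(A_i)\ge\mu_{i-1}/7.06$ for $i\le k$ and $v(A_i)\ge\mu_k/40$ for $i>k$. The first bound also holds if $k=n$. Choose $\ell\le\min\{k,n-1\}$ to minimize $\mu_\ell$. The vector of Lemma~\ref{lem:bound} then has $y_i\le8.06\,v(A_i)$ for $i\le k$ and $y_i=\mu_\ell\le40\,v(A_i)$ for $i>k$. Hence $\M_p(\B)\le\M_p(y)\le40\,\M_p(\A)$ for all $\B$ and all $p\le1$.

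\section{Proof of Fact~\ref{fact:feige} for Identical Valuations}\label{app:feige}

Nothing here is new: this is Feige's rounding~\cite{Feige} in the bidding form of MacRury et al.~\cite{MNP}, specialized to $r$ identical agents and a set $G$ of goods.

Let $L$ be the maximum of $\mathbb{E}[v(S)]$ over distributions on subsets $S\subseteq G$ with $\Pr[g\in S]\le1/r$ for all $g$. A uniformly random bundle of any allocation is feasible, so $L$ is at least the optimal average social welfare. Separation for the dual of this linear program is a demand query. Hence the ellipsoid method finds an optimal distribution $D$ in polynomial time~\cite{DNS}.

Give each agent an infinite rooted tree in which every node has $r-1$ children, and label all nodes with independent samples from $D$. A good \emph{survives} at a node if it lies in every label on the path from the root to that node. The \emph{bid} of a tree on $g$ is the number of levels at which $g$ survives. Assign each good to an agent whose tree bids highest on it.

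In each tree, the expected number of nodes at which $g$ survives is at most $\sum_{d\ge0}(r-1)^d/r^{d+1}=1$. So the bids are almost surely finite. They can be computed in expected polynomial time by expanding only those nodes at which some good survives.

Fix an agent with root label $S$. Let $b(g)$ be the highest bid on $g$ among the $r-1$ subtrees below her root, and let $b'(g)$ be the highest among the other $r-1$ agents (an empty maximum is $0$). She bids $1+b(g)$ on each $g\in S$, so she receives all of $T=\{g\in S: b(g)\ge b'(g)\}$. The variables $S,b,b'$ are independent, and $b,b'$ are identically distributed. Hence $T$ has the same distribution as $T'=\{g\in S: b'(g)\ge b(g)\}$. Since $T\cup T'=S$, subadditivity gives $2\,\mathbb{E}[v(T)]\ge\mathbb{E}[v(S)]=L$.\qed

\end{document}
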